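\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\spa}[1]{\mathrm{span}(#1)}
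\newcommand{\hook}{\lrcorner\,}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Harmonic spinors and balanced $\Spin(7)$-structures on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C27 (primary), 53C10, 53C30 (secondary)}

\begin{abstract}
The Lie algebras which carry a metric with a left-invariant harmonic spinor are known in dimension three and, in the nilpotent case, up to dimension six. We classify them among all non-nilpotent Lie algebras of dimension $n\geq 7$, assuming unimodularity if $n$ is odd. Such a metric exists unless one of two elementary obstructions applies. The central step of the proof is an index argument for a sphere of degenerating metrics. As an application, we determine all eight-dimensional Lie algebras which admit a balanced $\Spin(7)$-structure.
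\end{abstract}

\maketitle

\section{Introduction}

A spinor $\psi$ on a Riemannian spin manifold is called harmonic if it solves the Dirac equation
\[
D\psi=0 .
\]
In dimensions six, seven and eight, a real spinor of constant length, chiral in the last case, defines an $\mathrm{SU}(3)$-, a $\mathrm G_2$- or a $\Spin(7)$-structure, and the Dirac equation is a condition on its intrinsic torsion \cite{ACFH}, \cite{MM}. In particular, a $\Spin(7)$-structure with four-form $\Omega$ is balanced, i.e.\ it satisfies $\star d\Omega\wedge\Omega=0$, if and only if its spinor is harmonic \cite{Iv}, \cite{MM}. The balanced structures form one of the two pure classes of Fern\'andez \cite{Fe}.

On a Lie group with a left-invariant metric, $D$ preserves the finite-dimensional space of left-invariant spinors. We say that a real Lie algebra $\g$ \emph{admits a harmonic spinor} if $D$ has a non-trivial kernel on this space for some Euclidean metric on $\g$. Such a spinor has constant length and descends to every quotient of the group by a lattice.

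The question which Lie algebras admit a harmonic spinor has been answered by Bazzoni, Mart\'in-Merch\'an and Mu\~noz \cite{BMM} for nilpotent Lie algebras of dimension at most six, and by Gil-Garc\'ia and Russo \cite{GR} in dimension three. Mart\'in-Merch\'an \cite{MM} gave a criterion for a fixed metric on an eight-dimensional \emph{almost Abelian} Lie algebra, i.e.\ one with an Abelian ideal of codimension one. The classifications proceed case by case. As pointed out in \cite{BMM}, this approach is not available for balanced $\Spin(7)$-structures, since even the nilpotent Lie algebras of dimension eight have not been classified.

In this article we use no lists of Lie algebras beyond dimension three. Call an ideal $\fa$ of $\g$ \emph{scalar} if there is $\chi\in\g^*$ with $[x,z]=\chi(x)z$ for all $x\in\g$ and $z\in\fa$. We consider the following two types of Lie algebras.
\begin{enumerate}[(A)]
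\item $\g$ is almost Abelian and not unimodular.
\item $\g$ has a scalar ideal $\fa$ of codimension three such that $\g/\fa$ is isomorphic to $\so(3)$, or to $\bR\ltimes_A\bR^2$ with $A$ not diagonalisable over $\bR$.
\end{enumerate}

\begin{theorem}\label{Th1}
Let $\g$ be a non-nilpotent Lie algebra of dimension $n\geq7$. If $n$ is odd, assume that $\g$ is unimodular. Then $\g$ admits a harmonic spinor if and only if it is neither of type \textup{(A)} nor of type \textup{(B)}.
\end{theorem}

The unimodular Lie algebras of type (B) are listed in Table \ref{table}. They consist of six Lie algebras, up to Abelian summands, and one almost Abelian family. We also show that $\so(3)$ is the only semisimple Lie algebra without a harmonic spinor (Corollary \ref{cor:ss}). In dimension eight, no assumption on $\g$ is needed.

\begin{theorem}\label{Th2}
An eight-dimensional Lie algebra admits a balanced $\Spin(7)$-structure if and only if it is neither of type \textup{(A)} nor of type \textup{(B)}.
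\end{theorem}

For most Lie algebras we do not write down the metric. Instead, we let metrics degenerate so that $\g$ contracts to a nilpotent Lie algebra of dimension six or seven plus an Abelian summand. The kernel of the Dirac operator of a single such limit need not survive a perturbation. However, the contraction can be performed in a family over an even-dimensional sphere in such a way that the Abelian summands form the tangent bundle. Its Euler class then forces a kernel. The idea of detecting harmonic spinors by the index of a family of metrics is due to Hitchin \cite{Hi}; see also \cite{Ba} and \cite{CSS}. The general existence theorems in these papers produce neither invariant metrics nor spinors of constant length.

We do not settle the problem for non-unimodular Lie algebras of odd dimension, for nilpotent Lie algebras in general, or for all Lie algebras of dimension four to six.

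\section{Obstruction theory for harmonic spinors}\label{sec:obst}

\subsection{Known obstructions}
Let $\g$ be an $n$-dimensional Lie algebra with a Euclidean metric, an orthonormal basis $(e_i)$ and dual basis $(e^i)$. We write $e^{ij}=e^i\wedge e^j$ and use $d\xi(x,y)=-\xi([x,y])$. Set
\[
T:=\sum_i e^i\wedge de^i\in\Lambda^3\g^*,\qquad \theta:=\sum_i e_i\hook de^i\in\g^* .
\]
Then $\theta(x)=\tr\ad x$ and
\begin{equation}\label{eq:T}
T(x,y,z)=-\langle[x,y],z\rangle-\langle[y,z],x\rangle-\langle[z,x],y\rangle .
\end{equation}

Let $\gamma$ denote Clifford multiplication on an irreducible complex Clifford module $\Delta_n$, with $\gamma(\xi)^2=-|\xi|^2$ for one-forms $\xi$; see \cite{LM}. One-forms and two-forms act by skew-Hermitian operators, and three-forms act by Hermitian operators. On left-invariant spinors we have $D=\frac14\sum\langle\nabla_{e_i}e_j,e_k\rangle\gamma(e^i)\gamma(e^j)\gamma(e^k)$, and the Koszul formula turns this into
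\begin{equation}\label{eq:D}
D=-\tfrac14\,\gamma(T+2\theta),
\end{equation}
cf.\ \cite{BMM}, \cite{GR}. For odd $n$, the choice of $\Delta_n$ only affects the sign of $D$.

Every two-form can be written as $\beta=\sum_j a_j\,e^{2j-1}\wedge e^{2j}$ in an orthonormal basis, with $a_1\geq a_2\geq\dots\geq0$. We call the $a_j$ the \emph{coefficients} of $\beta$. The operators $\gamma(e^{2j-1}\wedge e^{2j})$ commute and square to $-1$, and conjugation by $\gamma(e^{2j})$ changes the sign of the $j$-th one only. This gives the following standard fact.

\begin{lemma}\label{le:twoform}
The eigenvalues of $\gamma(\beta)$ are the numbers $i(\pm a_1\pm a_2\pm\dots)$, with all choices of signs.
\end{lemma}

The first obstruction is contained in \cite{MM} for $n=8$.

\begin{proposition}\label{obstA}
A Lie algebra of type \textup{(A)} does not admit a harmonic spinor.
\end{proposition}
\begin{proof}
The Abelian ideal of codimension one is $\ker\theta$. For any metric, \eqref{eq:T} gives $T=\theta\wedge\beta$ with $\theta^\sharp\hook\beta=0$. Hence $\gamma(T+2\theta)=\gamma(\theta)(\gamma(\beta)+2)$, which is invertible.
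\end{proof}

\subsection{Obstructions from three-dimensional quotients}
Following \cite{GGO}, we call a metric \emph{cyclic} if $T=0$. In dimension three, the existence of such a metric is easily decided.

\begin{lemma}\label{le:cyclic}
The Lie algebra $\fsl(2,\bR)$ has a cyclic metric and $\so(3)$ has none. The Lie algebra $\bR\ltimes_A\bR^2$ has a cyclic metric if and only if $A$ is diagonalisable over $\bR$.
\end{lemma}
\begin{proof}
In the simple case there is an orthonormal basis with $[e_2,e_3]=\lambda_1e_1$, $[e_3,e_1]=\lambda_2e_2$, $[e_1,e_2]=\lambda_3e_3$ by \cite{Mi}. Then $T=-(\lambda_1+\lambda_2+\lambda_3)e^{123}$. For $\so(3)$ all $\lambda_i$ have the same sign, whereas the values $(1,1,-2)$ give $\fsl(2,\bR)$. On $\bR\ltimes_A\bR^2$, equation \eqref{eq:T} shows that a metric is cyclic exactly if $A$ is symmetric with respect to it.
\end{proof}

Note that the lemma covers all three-dimensional Lie algebras.

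Now let $\fa$ be a scalar ideal of codimension three in $\g$ and set $\fq:=\g/\fa$. Since $0=[z,z]=\chi(z)z$ for $z\in\fa$, the ideal is Abelian, and $\chi$ and $\theta$ lie in $\fq^*\subset\g^*$. Given a metric on $\g$, choose an orthonormal basis such that $e_4,\dots,e_n$ span $\fa$. Then $de^j=-\chi\wedge e^j+c_j$ for $j\geq4$, with $c_j\in\Lambda^2\fq^*$. Hence
\[
T=\tau\,e^{123}+\sum_{j\geq4}e^j\wedge c_j ,
\]
where $\tau\,e^{123}$ is the three-form of the quotient metric on $\fq$. If $\star$ denotes the Hodge operator of $\fq$, we obtain
\begin{equation}\label{eq:codim3}
\gamma(e^{123})\,\gamma(T+2\theta)=\tau+\gamma(\beta),\qquad \beta:=\sum_{j\geq4}e^j\wedge\star c_j-2\star\theta\in\Lambda^2\g^* .
\end{equation}

\begin{proposition}\label{obstB}
A Lie algebra of type \textup{(B)} does not admit a harmonic spinor.
\end{proposition}
\begin{proof}
By Lemma \ref{le:cyclic}, $\tau\neq0$ for every metric. As $\gamma(\beta)$ is skew-Hermitian, the operator \eqref{eq:codim3} is invertible.
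\end{proof}

\section{Existence of harmonic spinors}\label{sec:exist}

\subsection{Explicit constructions}
We begin with three classes of Lie algebras for which the Dirac operator can be handled directly.

\begin{lemma}\label{le:sym}
Let $\g$ be non-unimodular. Assume that $\g$ has a metric with $T\neq0$ such that $\ad e$ is symmetric on $\ker\theta$, where $e$ spans $(\ker\theta)^\perp$. Then $\g$ admits a harmonic spinor.
\end{lemma}
\begin{proof}
By \eqref{eq:T} we have $e\hook T=0$. So $\gamma(\theta)$ and $\gamma(T)$ anticommute, and $\gamma(T+2\theta)^2=\gamma(T)^2-4|\theta|^2$. Changing the length of $e$ leaves $T$ unchanged and gives $|\theta|$ any positive value. We choose $4|\theta|^2$ to be a positive eigenvalue of $\gamma(T)^2$.
\end{proof}

\begin{proposition}\label{pr:scalar}
Let $n\geq7$ and let $\g$ have a scalar ideal $\fa$ of codimension three. If $\g$ is neither of type \textup{(A)} nor of type \textup{(B)}, then it admits a harmonic spinor.
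\end{proposition}
\begin{proof}
By Lemma \ref{le:cyclic}, $\fq=\g/\fa$ has a cyclic metric. A metric on $\g$ amounts to metrics on $\fq$ and $\fa$ together with a linear section $\sigma\colon\fq\to\g$, whose image is $\fa^\perp$. The forms $c_j$ are the images of an orthonormal basis under the map
\[
c_\sigma\colon\fa^*\to\Lambda^2\fq^*,\qquad c_\sigma(\zeta)(x,y)=\zeta\big(\sigma[x,y]-[\sigma x,\sigma y]\big).
\]
By changing $\sigma$, we can add to $c_\sigma$ an arbitrary linear map with values in
\[
C_0:=\{db+\chi\wedge b \mid b\in\fq^*\}.
\]
Thus $C:=\im c_\sigma+C_0$ does not depend on $\sigma$. Since $k:=\dim C\leq3\leq\dim\fa$, we may choose $\sigma$ with $\im c_\sigma=C$.

Take a cyclic metric on $\fq$ and an orthonormal basis such that $\star e^1,\dots,\star e^k$ span $C$. For any $s_1,\dots,s_k>0$, there is a metric on $\fa$ with $c_{3+i}=s_i\star e^i$ for $i\leq k$ and all other $c_j$ equal to zero. Then $\tau=0$ and
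\[
\beta=\sum_{i=1}^k s_i\,e^{3+i}\wedge e^i-2\star\theta
\]
in \eqref{eq:codim3}. Suppose that
\begin{equation}\label{eq:good}
\theta=0\text{ and }k\geq2,\qquad\text{or}\qquad 0\neq\theta\in\bR e^1\text{ and }k\geq1 .
\end{equation}
Then $\beta=s_1e^{41}+\beta'$, where $\beta'\neq0$ involves neither $e^1$ nor $e^4$. If $s_1$ is the sum of the coefficients of $\beta'$, then $\gamma(\beta)$ is singular by Lemma \ref{le:twoform}.

Let $\theta=0$ and $k\leq1$. If $C=C_0$, another choice of $\sigma$ gives $c_\sigma=0$ and $D=0$. Otherwise $k=1$ and $C_0=0$. The latter means $[x,y]=\chi(x)y-\chi(y)x$ in $\fq$, so $0=\theta=(n-1)\chi$. Then $\fq$ is Abelian and $\g=\h_3\op\bR^{n-3}$, where $\h_3$ is the Heisenberg algebra. This Lie algebra is of type (B), so it is excluded.

Let $\theta\neq0$ and let $\fp\subset\fq$ be its kernel. We claim that there is $c\in C$ with $c|_\fp\neq0$ such that $\ad e|_\fp$ is diagonalisable, where $e\notin\fp$ spans the kernel of $c$.

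If $\fp$ is Abelian, then $0=\theta|_\fp=(n-3)\chi|_\fp$. As $\g$ is not of type (A), the preimage of $\fp$ in $\g$ is not Abelian, so some $c\in C$ is non-zero on $\fp$. Lemma \ref{le:cyclic} shows that $\ad e|_\fp$ is diagonalisable.

If $\fp$ is not Abelian, it has a basis $f,v$ with $[f,v]=v$. All derivations of $\fp$ are inner, so $\fq=\fp\op\bR w$ with $w$ central. From $\theta(f)=0$ we get $\chi(f)=-1/(n-3)$. Hence $c:=dv^*+\chi\wedge v^*=(\chi-f^*)\wedge v^*$ is non-zero on $\fp$, and its kernel lies in $\spa{f,w}$. This proves the claim.

Choose a metric on $\fq$ for which $e\perp\fp$ and $\ad e|_\fp$ is symmetric. It is cyclic by \eqref{eq:T}, and $\star c$ is a multiple of $\theta$. So \eqref{eq:good} can be arranged.
\end{proof}

\begin{lemma}\label{le:linalg}
Let $A$ be an endomorphism of $\bR^m$, $m\geq6$, with $\rk(A-\lambda)\geq3$ for all $\lambda\in\bR$.
\begin{enumerate}[\upshape(i)]
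\item There are $y_1,y_2,y_3$ such that $y_1,y_2,y_3,Ay_1,Ay_2,Ay_3$ are linearly independent.
\item If the minimal polynomial of $A$ has degree at least three, there are $y,f$ such that $y,Ay,A^2y,f,Af$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Two linear maps which are pointwise linearly dependent are proportional as soon as one of them has rank at least two. Consequently, if $S$ is a subspace of codimension at least two and $f,Af$ are dependent modulo $S$ for all $f$, then $\im(A-\lambda)\subset S$ for some real eigenvalue $\lambda$.

(i) Let $Y$ be a subspace of dimension $j\leq2$ such that $S:=Y+AY$ has dimension $2j$. Since $3j\leq m$, we may perturb $Y$ so that it meets trivially each of the finitely many spaces $\im(A-\lambda)$ of dimension at most $2j$. If $\im(A-\lambda)\subset S=Y+(A-\lambda)Y$, then $\im(A-\lambda)=(A-\lambda)Y$, which contradicts the assumption on the rank. So there is $f$ with $f,Af$ independent modulo $S$. We replace $Y$ by $Y+\bR f$ and conclude by induction, starting from $Y=0$.

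(ii) Choose $y$ outside the images of all singular $A-\lambda$ such that $S:=\spa{y,Ay,A^2y}$ has dimension three. If no suitable $f$ existed, we would get $\im(A-\lambda)=S\ni y$ for an eigenvalue $\lambda$.
\end{proof}

\begin{proposition}\label{pr:aa}
A unimodular almost Abelian Lie algebra of dimension $n\geq7$ which is not of type \textup{(B)} admits a harmonic spinor.
\end{proposition}
\begin{proof}
Write $\g=\bR e_1\ltimes_A\bR^{n-1}$. If $\rk(A-\lambda)\leq2$ for some real $\lambda$, then $\ker(A-\lambda)$ contains a scalar ideal of codimension three, and Proposition \ref{pr:scalar} applies. Otherwise choose $y_1,y_2,y_3$ as in Lemma \ref{le:linalg}(i).

Consider the metrics for which $e_1$ is a unit normal of $\bR^{n-1}$. For these, $T=e^1\wedge\beta$ with $\beta(v,w)=\langle v,Aw\rangle-\langle Av,w\rangle$. By Lemma \ref{le:twoform} it suffices to find a zero of the continuous function $\phi:=a_1-a_2-a_3-\dots$ of the coefficients of $\beta$.

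For $t,s_1,s_2,s_3>0$, declare the vectors $ty_i$ and $(ts_i)^{-1}Ay_i$, together with a fixed basis of a complement, to be orthonormal. As $t\to\infty$, the coefficients of $t^{-2}\beta$ tend to $s_1,s_2,s_3,0,\dots,0$. So for large $t$ we have $\phi>0$ if $s=(3,1,1)$ and $\phi<0$ if $s=(1,1,1)$. Hence $\phi$ has a zero.
\end{proof}

\subsection{An index argument}
We write $S^N$ for the unit sphere in $\bR^{N+1}$ and $r^\perp$ for its tangent space at $r$.

\begin{lemma}\label{le:index}
Let $N\geq0$ be even. Let $(T_p)_{p\in P}$ be a continuous family of three-forms on the Euclidean space $\bR^k$ such that $\gamma(T_p)$ is invertible for $p\in\partial P$. Assume that one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $k=6$, $P$ is a closed disc, and the determinant of $\gamma(T_p)\colon\Delta_6^+\to\Delta_6^-$ has non-zero winding number along $\partial P$.
\item $k=7$, $P$ is a closed interval, and $\gamma(T_p)$ has different signatures on $\Delta_7$ at the two end points.
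\end{enumerate}
Then there is $\varepsilon>0$ with the following property. Let $F(r,p)$ be a form on $\bR^k\op r^\perp$ which depends continuously on $(r,p)\in S^N\times P$ and satisfies $|F(r,p)-T_p|<\varepsilon$. Assume that it is the sum of a one-form and a three-form in case \textup{(i)}, and a three-form in case \textup{(ii)}. Then $\gamma(F(r,p))$ is singular for some $(r,p)$.
\end{lemma}
\begin{proof}
Let $\Sigma=\Sigma^+\op\Sigma^-$ be the complex spinor bundle of $S^N$, with grading operator $\Gamma$. For $N=0$ we set $\Sigma^+=\bC$ and $\Sigma^-=0$. The rational cohomology class
\[
\kappa:=\ch\Sigma^+-\ch\Sigma^-
\]
is non-zero. Indeed, for $N>0$ it equals the Euler class of $S^N$ up to sign \cite[III.11]{LM}. Choose $\varepsilon$ so small that the linear homotopy from $\gamma(T_p)$ to $\gamma(F(r,p))$ is invertible over $S^N\times\partial P$. Suppose that $\gamma(F)$ is invertible on all of $S^N\times P$.

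(i) The Clifford module of $\bR^6\op r^\perp$ is the graded tensor product $\Delta_6\ot\Sigma_r$. Forms of odd degree map
\[
E^+:=(\Delta_6^+\ot\Sigma^+)\op(\Delta_6^-\ot\Sigma^-)\quad\text{to}\quad E^-:=(\Delta_6^-\ot\Sigma^+)\op(\Delta_6^+\ot\Sigma^-).
\]
Use $\gamma(F)$ over $S^N\times\partial P$ as a clutching function. Since it extends to an isomorphism over $S^N\times P$, the resulting bundle on $S^N\times S^2$ is pulled back from $S^N$.

On the other hand, the clutching function is homotopic to $(M_p\ot1)\op(M_p^*\ot1)$, where $M_p:=\gamma(T_p)|_{\Delta_6^+}$. The determinants of $M_p$ and $M_p^*$ have opposite winding numbers $\pm w\neq0$. So the Chern character of the bundle has the component $\pm w\kappa\neq0$ in $H^*(S^N;\mathbb Q)\ot H^2(S^2;\mathbb Q)$. This is a contradiction.

(ii) The Clifford module is $\Delta_7\ot\Sigma_r$, where $\bR^7$ acts by $\gamma\ot\Gamma$ and $r^\perp$ by $1\ot\gamma$. The positive eigenspaces of the invertible Hermitian operators $\gamma(F)$ form a vector bundle over $S^N\times P$. Let $p$ be an end point of $P$, and let $l_p$ be the number of positive eigenvalues of $\gamma(T_p)$ on $\Delta_7$. Over $S^N\times\{p\}$, the bundle is isomorphic to $l_p\Sigma^+\op(8-l_p)\Sigma^-$, whose Chern character is $8\ch\Sigma^-+l_p\kappa$. Hence $l_p$ has the same value at both end points, a contradiction.
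\end{proof}

For $0\neq x\in\g$, let $A_x$ be the endomorphism of $\g/\bR x$ induced by $\ad x$. We call $\g$ \emph{of quadratic type} if the minimal polynomial of every $A_x$ has degree at most two.

\begin{proposition}\label{pr:main}
A Lie algebra $\g$ of dimension $n$ admits a harmonic spinor in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item $n$ is even, $\g$ is not of quadratic type, and $\xi\wedge(d\xi)^2\neq0$ for some $\xi\in\g^*$.
\item $n$ is odd, $\g$ is unimodular, and $x,\ y,\ f,\ [x,y],\ [x,[x,y]],\ [x,f]$ are linearly independent for some $x,y,f\in\g$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $k=6$ in case (i) and $k=7$ in case (ii). Then $N:=n-k$ is even and non-negative.

\emph{Step 1: adapted vectors.} Given $x,y,f\in\g$ and $\xi\in\g^*$, we write
\[
w_1:=[x,y],\qquad w_2:=[x,w_1],\qquad w_3:=[x,f],\qquad \eta:=\xi\circ\ad x .
\]
We claim that these data can be chosen such that $x,y,f,w_1,\dots,w_{k-4}$ are linearly independent,
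\begin{equation}\label{eq:adapted}
\xi(x)=\xi(y)=\xi(f)=\xi(w_1)=\xi(w_3)=0,\qquad \xi(w_2)=1,
\end{equation}
and, in case (i), $\xi([y,f])=1$. In case (ii) this is obvious.

In case (i), consider the connected analytic manifold of non-zero pairs $(x,\xi)\in\g\times\g^*$ with $\xi(x)=0$. Each of the conditions
\[
\xi\wedge\eta\wedge(\eta\circ\ad x)\neq0,\qquad \xi\wedge(d\xi)^2\neq0
\]
holds somewhere on it, the first because $\g$ is not of quadratic type. So both hold on a dense open subset, in which we fix a point. Then $d\xi$ has rank at least four on $\ker\xi$, and therefore it is non-zero on the hyperplane $K:=\ker\xi\cap\ker\eta$ of $\ker\xi$. The one-form $\eta\circ\ad x$ is non-zero on $K$ as well. Hence there are $y,f\in K$ with $\eta([x,y])=1$ and $\xi([y,f])=1$. This gives \eqref{eq:adapted}. The vectors $x,y,f\in K$ are independent because $x\neq0$ lies in the kernel of $d\xi|_K$. The vectors $w_1,w_2$ are independent modulo $K$ because $\eta(w_1)=\xi(w_2)=1$ and $\xi(w_1)=0$. This proves the claim.

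\emph{Step 2: a sphere of contractions.} In both cases, $\xi$ and $\eta$ are independent on $\spa{w_1,w_2}$. So $\spa{x,y,f,w_1,\dots,w_{k-4}}$ has a complement contained in $\ker\xi\cap\ker\eta$. We identify this complement with $\bR^{N+1}$. For $r\in S^N$, set $u:=w_1+r$ and
\[
(b_1,\dots,b_k):=(x,y,f,u,w_1,\dots,w_{k-4}).
\]
Then $\g=\spa{b_1,\dots,b_k}\op r^\perp$. The coefficient of $w_2$ in this decomposition is $\xi$, and $\xi([x,u])=\eta(w_1)+\eta(r)=1$.

For $t>0$, identify $\bR^k\op r^\perp$ with $\g$ by the identity on $r^\perp$ and by $e_i\mapsto t^{a_i}b_i$. Pull back the Lie bracket and multiply it by $t^{-M}$, where
\[
\begin{array}{lll}
(a_i)=(4,3,2,1,-1,-3), & M=8 &\text{in case (i)},\\[2pt]
(a_i)=(5,3,2,1,-1,-3,-2),\quad & M=9\quad &\text{in case (ii)}.
\end{array}
\]
We obtain Lie brackets $\mu_{r,t}$ on $\bR^k\op r^\perp$, all isomorphic to that of $\g$. Give $r^\perp$ the weight $0$. The component of the bracket with arguments of weights $a,a'$ and value of weight $a''$ has been multiplied by $t^{a+a'-a''-M}$. The exponent is non-negative only for the following components:
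\begin{itemize}
\item the $w_1$-component of $[x,y]$;
\item the $w_2$-components of $[x,y]$, $[x,f]$, $[x,u]$ and, in case (i), of $[y,f]$;
\item in case (ii), the $w_3$-components of $[x,y]$ and $[x,f]$.
\end{itemize}
The exponent is positive only for the $w_2$-components of $[x,y]$ and $[x,f]$ and for the $w_3$-component of $[x,y]$, and these vanish. The other listed components equal $1$. Hence, as $t\to\infty$, the brackets $\mu_{r,t}$ converge uniformly in $r$ to the direct sum of the Abelian Lie algebra $r^\perp$ and a nilpotent Lie algebra $\mathfrak n=\bR^k$. In $\mathfrak n$, the forms $e^1,\dots,e^4$ are closed and
\[
\begin{array}{ll}
de^5=-e^{12},\quad de^6=-e^{14}-e^{23} &\text{in case (i)},\\[2pt]
de^5=-e^{12},\quad de^6=-e^{14},\quad de^7=-e^{13}\qquad &\text{in case (ii)}.
\end{array}
\]

\emph{Step 3: metrics on $\mathfrak n$.} In case (i), let $P:=\{p\in\bC\mid |p-\frac i2|\leq\frac14\}$. Declare
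\[
e^1,\dots,e^4,\quad f^5:=e^5+(\Re p)\,e^6,\quad f^6:=(\Im p)\,e^6
\]
to be orthonormal. The three-form of this metric is
\[
T_p=-f^5\wedge\Re\alpha_p-f^6\wedge\Im\alpha_p,\qquad \alpha_p:=e^{12}+p\,(e^{14}+e^{23}).
\]
The space $\Delta_6^+$ is the sum of the two half-spin modules of $\bR^4$, and $\gamma(f^5)^{-1}\gamma(f^6)$ acts on them by $i$ and $-i$. So $-\gamma(f^5)^{-1}\gamma(T_p)$ acts as $\gamma(\alpha_p)$ on one of them and as $\gamma(\alpha_{\bar p})$ on the other. The determinants of $\gamma(\alpha_p)$ on the two half-spin modules are $2\langle\alpha_p^+,\alpha_p^+\rangle=1+4p^2$ and $2\langle\alpha_p^-,\alpha_p^-\rangle=1$. Here $\alpha_p^\pm$ are the self-dual and anti-self-dual parts, and the metric is extended complex bilinearly. Thus condition (i) of Lemma \ref{le:index} holds with winding number $\pm1$.

In case (ii), let $P:=[\frac14,1]$. Declare $e^1,\dots,e^5$, $f^6:=pe^6$, $f^7:=pe^7$ to be orthonormal. Then
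\[
T_p=-e^5\wedge e^{12}-p\,f^6\wedge e^{14}-p\,f^7\wedge e^{13}.
\]
The three monomials act on $\Delta_7$ as commuting traceless involutions. Up to sign, their product is the volume element, which acts as $\pm1$. So, up to a common sign, the eigenvalues of $\gamma(T_p)$ are $1+2p$, $1-2p$, $-1$, $-1$, each counted twice. Thus condition (ii) of Lemma \ref{le:index} holds.

\emph{Step 4: conclusion.} Equip $\bR^k\op r^\perp$ with the orthogonal sum of the metric with parameter $p$ and the standard metric on $r^\perp$. Let $F_t(r,p)$ be the form $T+2\theta$ of the bracket $\mu_{r,t}$, expressed in the orthonormal coframe of Step 3. In case (ii) it is a three-form, since $\g$ is unimodular. As $T+2\theta$ depends linearly on the bracket, $F_t(r,p)$ converges to $T_p$ uniformly on $S^N\times P$. By Lemma \ref{le:index}, $\gamma(F_t(r,p))$ is singular for large $t$ and suitable $(r,p)$. By \eqref{eq:D}, $\g$ admits a harmonic spinor.
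\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{sec:proof}

By Propositions \ref{obstA} and \ref{obstB}, only existence has to be proved. We show that the Lie algebras which escape Proposition \ref{pr:main} can be treated by the explicit constructions.

Recall that the generalised kernel $\h$ of $\ad x$ is a nilpotent subalgebra if $x$ is regular. We have the Fitting decomposition $\g=\h\op\fm$, where $\fm$ is $\h$-invariant and $\ad x$ is invertible on $\fm$. If $x'\in\h$ satisfies $[x',\h]\subset\bR x'$, then $[x',\h]=0$, since $\h$ is nilpotent.

\begin{lemma}\label{le:quadratic}
Let $\g$ be of quadratic type and $n\geq7$. Then $\g$ is nilpotent of step at most two, or almost Abelian, or satisfies the assumptions of Lemma \ref{le:sym}.
\end{lemma}
\begin{proof}
If $\g$ is nilpotent, then $A_x^2=0$ for all $x\neq0$. So $[x,[x,y]]=0$ for $x\notin[\g,\g]$, and by continuity for all $x$. Then $[x,[y,z]]$ is totally skew-symmetric, and it vanishes by the Jacobi identity.

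Otherwise let $x$ be regular, so that $\fm\neq0$. Suppose that $\dim\h\geq2$. For $x'\in\h$ close to $x$, the minimal polynomial of $A_{x'}$ is $X(X-\alpha)$ with $\alpha\neq0$. Hence $\h$ is Abelian and acts on $\fm$ by scalars. Moreover $[\fm,\fm]=0$, since $2\alpha$ is not an eigenvalue. So $\g$ is almost Abelian.

Suppose that $\h=\bR x$ and $[\fm,\fm]\neq0$. Let $\alpha,\alpha'$ be the complex eigenvalues of $\ad x$ on $\fm$, possibly equal. One of $2\alpha$, $2\alpha'$, $\alpha+\alpha'$ lies in $\{0,\alpha,\alpha'\}$. So, up to order, $\alpha'=-\alpha$ or $\alpha'=2\alpha$, and $\ad x$ is diagonalisable over $\bC$.

In the first case, $2x/\alpha$ is the semisimple element of an $\fsl_2$-triple in $\g\ot\bC$. All its weights are even and the weight $0$ is simple. So $\g\ot\bC$ is irreducible of highest weight two, which contradicts $n\geq7$.

In the second case, $\alpha$ is real and $\g=\bR x\op\g_\alpha\op\g_{2\alpha}$ is not unimodular. A metric for which this decomposition is orthogonal has $T\neq0$, because $0\neq[\g_\alpha,\g_\alpha]\subset\g_{2\alpha}$. So it is as required in Lemma \ref{le:sym}.
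\end{proof}

For unimodular Lie algebras, the next lemma leads to the class with coadjoint orbits of dimension at most two, which was studied in \cite{ACL}.

\begin{lemma}\label{le:class}
Let $n\geq7$ and assume that $\xi\wedge(d\xi)^2=0$ for all $\xi\in\g^*$. Then $\g$ has a scalar ideal of codimension three, or is almost Abelian, or satisfies the assumptions of Lemma \ref{le:sym}.
\end{lemma}
\begin{proof}
Differentiating the identity in the direction $e^i$ gives $e^i\wedge(d\xi)^2+2\,\xi\wedge d\xi\wedge de^i=0$. We contract with $e_i$ and sum over $i$. Using $\sum_i de^i\wedge(e_i\hook d\xi)=dd\xi=0$, we find
\begin{equation}\label{eq:class}
(n-2)\,(d\xi)^2=2\,\xi\wedge d\xi\wedge\theta .
\end{equation}
Put $\chi:=\theta/(n-2)$ and $d'\xi:=d\xi+\chi\wedge\xi$. Then \eqref{eq:class} says that $(d'\xi)^2=0$. So the image of $d'$ is a linear space of decomposable two-forms. The planes defined by its non-zero elements intersect pairwise non-trivially. Hence they lie in a common three-dimensional space or contain a common line. Note that
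\[
d'\xi(x,y)=-\xi\big([x,y]-\chi(x)y+\chi(y)x\big).
\]

In the first case, there is a subspace $\fa$ of codimension three with $[x,z]=\chi(x)z-\chi(z)x$ for all $x\in\g$ and $z\in\fa$. The trace of $\ad z$ is then $(n-1)\chi(z)$. It also equals $\theta(z)=(n-2)\chi(z)$. So $\chi(z)=0$, and $\fa$ is a scalar ideal.

In the second case, there is a hyperplane $\fk$ with $[x,y]=\chi(x)y-\chi(y)x$ for $x,y\in\fk$. For $x\in\fk$, the trace of $\ad x$ on the subalgebra $\fk$ is $(n-2)\chi(x)=\theta(x)$. Hence $\fk$ acts trivially on $\g/\fk$, i.e.\ it is an ideal. If $\chi|_\fk=0$, then $\g$ is almost Abelian.

Otherwise $\fa:=\fk\cap\ker\theta$ is an Abelian ideal, and some $e\in\fk$ acts on it as the identity. Choose $f\in\ker\theta\setminus\fk$. Then $[e,f]\in\fa$, and after replacing $f$ by $f-[e,f]$ we have $[e,f]=0$. The endomorphism $\ad f|_\fa$ is traceless. If it vanishes, $\g$ is almost Abelian. If not, it fails to be symmetric for some metric on $\fa$. Declaring $e$, $f$ and $\fa$ to be orthogonal gives a metric as in Lemma \ref{le:sym}.
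\end{proof}

These two lemmas settle the even-dimensional case. We state it in the generality needed in Section \ref{sec:spin7}.

\begin{proposition}\label{pr:even}
Let $\g$ be a Lie algebra of even dimension $n\geq8$ which is neither of type \textup{(A)} nor of type \textup{(B)}. Then $\g$ admits a harmonic spinor, except possibly if $\g$ is two-step nilpotent and $(d\xi)^2\neq0$ for some $\xi\in\g^*$.
\end{proposition}
\begin{proof}
If $\xi\wedge(d\xi)^2=0$ for all $\xi$, then by Lemma \ref{le:class} one of Proposition \ref{pr:scalar}, Proposition \ref{pr:aa} and Lemma \ref{le:sym} applies. So let $\xi\wedge(d\xi)^2\neq0$ for some $\xi$, and let $\g$ not be two-step nilpotent. If $\g$ is of quadratic type, we conclude in the same way from Lemma \ref{le:quadratic}. If not, Proposition \ref{pr:main}(i) applies.
\end{proof}

It remains to treat a unimodular, non-nilpotent Lie algebra $\g$ of odd dimension $n\geq7$ which is not of type (B). If $\g$ is of quadratic type, it is almost Abelian by Lemma \ref{le:quadratic}, and Proposition \ref{pr:aa} applies.

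Otherwise, the minimal polynomial of $A_x$ has degree at least three for all $x$ in a dense open set $\mathcal U\subset\g$. By Lemma \ref{le:linalg}(ii) and Proposition \ref{pr:main}(ii), we may assume that for every $x\in\mathcal U$ there is a real $\lambda$ with $\rk(A_x-\lambda)\leq2$. Fix a regular $x\in\mathcal U$. The eigenvalues of $A_x$ are $\lambda$, counted $n-3$ times, and two further numbers $\mu,\nu$ with
\[
\mu+\nu=-(n-3)\lambda,\qquad \Re\mu\geq\Re\nu .
\]
After scaling $x$, we may assume that $\lambda\in\{0,1\}$. We write $\g_\alpha$ for the generalised eigenspaces of $\ad x$.

\emph{Case 1: $\lambda=0$.} Since $\g$ is not nilpotent, $\mu=-\nu\neq0$ and $\dim\fm=2$. For $x'\in\h$ close to $x$, the large eigenspace of $A_{x'}$ belongs to the eigenvalue $0$. So $A_{x'}$ vanishes on $\h/\bR x'$, and $\h$ is Abelian. It acts on $\fm$ by traceless endomorphisms commuting with $\ad x|_\fm$, hence by multiples of $\ad x|_\fm$. The kernel of this action is a central ideal of codimension three, and Proposition \ref{pr:scalar} applies.

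\emph{Case 2: $\lambda=1$ and $\mu=0$.} Here $\g=\h\op\g_1\op\g_{3-n}$, and $\h$ is two-dimensional and Abelian. The space $\g_1\op\g_{3-n}$ is an Abelian ideal, since $2$ and $4-n$ are not eigenvalues and $\dim\g_{3-n}=1$. The rank condition for $x'\in\h$ close to $x$ shows that $\h$ acts on $\g_1$ by scalars. An element of $\h$ which acts trivially on $\g_1$ is central, by unimodularity. So $\g$ is almost Abelian, and Proposition \ref{pr:aa} applies.

\emph{Case 3: $\lambda=1$ and $\mu\neq0$.} Here $\g=\bR x\op\fm$ and $\Re\nu\leq-2$. By Proposition \ref{pr:aa} we may assume that $[\fm,\fm]\neq0$. Then one of $2$, $1+\mu$, $1+\nu$, $\mu+\nu$ lies in $\{0,1,\mu,\nu\}$. This leaves three mutually exclusive possibilities:
\[
\mu=-1,\qquad \mu=2,\qquad \mu=\nu+1 .
\]
In each of them $1,\mu,\nu$ are real and distinct, so $\ad x$ is diagonalisable.

If $\mu=-1$, then $[\g_1,\g_{-1}]=\bR x$, and $2x$ is the semisimple element of an $\fsl_2$-triple. This is impossible because the spectrum of $\ad x$ is not symmetric.

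In the other two cases, write $\g_\mu=\bR z$. The only non-zero brackets in $\fm$ are $[\g_1,\g_1]=\bR z$ and $[\g_1,\g_\nu]=\bR z$, respectively. So $[v,w]=\beta(v,w)z$ on $\fm$, where $\beta$ is a two-form with $z\in\ker\beta$. Moreover, $\ker\beta$ contains an eigenvector $c$ of $\ad x$ with eigenvalue $\alpha\neq\mu$. We find it in $\g_\nu$ if $\mu=2$, and in $\g_1$ if $\mu=\nu+1$.

Extend $x,z,c$ to a basis of eigenvectors, replace $c$ by $c+sz$ for some $s\in\bR$, and declare the new basis to be orthonormal. Let $x^*,z^*,c^*$ be the corresponding elements of the dual basis. Since $[x,c+sz]=\alpha(c+sz)+s(\mu-\alpha)z$, we obtain
\[
T=-z^*\wedge\big(\beta+s(\mu-\alpha)\,x^*\wedge c^*\big),
\]
where $\beta$ involves none of $x^*,z^*,c^*$. If $s(\mu-\alpha)$ is the sum of the coefficients of $\beta$, then $\gamma(T)$ is singular by Lemma \ref{le:twoform}. This completes the proof of Theorem \ref{Th1}. \qed

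\begin{corollary}\label{cor:ss}
Every real semisimple Lie algebra other than $\so(3)$ admits a harmonic spinor, and $\so(3)$ does not.
\end{corollary}
\begin{proof}
Dimension three is covered by Lemma \ref{le:cyclic} and \eqref{eq:D}, and dimension at least seven by Theorem \ref{Th1}. The remaining semisimple Lie algebras have dimension six and rank two. For regular $x$, the endomorphism $A_x$ has the eigenvalue $0$ and a pair of opposite non-zero eigenvalues, so $\g$ is not of quadratic type. For generic $\xi$, the form $d\xi$ has rank four. The derivation of \eqref{eq:class} is valid in any dimension, so $\xi\wedge(d\xi)^2$ does not vanish identically. Now Proposition \ref{pr:main}(i) applies.
\end{proof}

\section{Balanced $\Spin(7)$-structures on Lie algebras of dimension eight}\label{sec:spin7}

In dimension eight, $D$ is real and exchanges the two half-spin modules. If its kernel is non-trivial, it therefore contains a real chiral unit spinor, which is positive for one of the two orientations. Such spinors define the $\Spin(7)$-structures, and the structure is balanced exactly if the spinor is harmonic \cite{Iv}, \cite{MM}. So $\g$ admits a balanced $\Spin(7)$-structure if and only if it admits a harmonic spinor. In view of Propositions \ref{obstA}, \ref{obstB} and \ref{pr:even}, Theorem \ref{Th2} follows from the next statement.

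\begin{proposition}
An eight-dimensional two-step nilpotent Lie algebra with $(d\xi)^2\neq0$ for some $\xi\in\g^*$ admits a harmonic spinor.
\end{proposition}
\begin{proof}
Write $\g=V\op Z$ with $Z=[\g,\g]$. The differential identifies $Z^*$ with a subspace $L\subset\Lambda^2V^*$ which contains a form of rank at least four. In particular, $m:=\dim Z\leq4$. We only use metrics with $V\perp Z$. For these, $T=\sum_a z^a\wedge\omega_a$, where $(z^a)$ is an orthonormal basis of $Z^*$ and $\omega_a=dz^a$. Every basis $(\omega_a)$ of $L$ occurs in this way.

We make two observations. First, let $U\subset V$ be a subspace, and extend a basis of $U$ to a basis of $V$. Multiply the vectors in $U$ by $t$ and declare the result to be orthonormal. In this basis, $t^{-2}\omega$ converges as $t\to\infty$ to $\omega|_U$, extended by zero, for every $\omega\in L$. Second, on an oriented four-dimensional space, every three-dimensional space of two-forms on which the wedge product is negative definite is the space $\Lambda^-$ of some metric. So $\Lambda^+$ and $\Lambda^-$ can be put in general position with respect to a given subspace.

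\emph{The case $m=1$.} Choose the metric on $V$ so that the coefficients of $\omega_1$ satisfy $a_1=a_2+a_3$, and apply Lemma \ref{le:twoform}.

\emph{The case $m=2$.} Fix a basis $\alpha,\alpha'$ of $L$. Choose a four-dimensional $U$ on which $\alpha,\alpha'$ remain independent, and a metric on $U$ such that $L|_U$ meets $\Lambda^+$ and $\Lambda^-$ trivially. Then
\[
q^\pm(p):=\big\langle(\alpha+p\alpha')|_U^\pm,(\alpha+p\alpha')|_U^\pm\big\rangle
\]
are real quadratic polynomials without real roots. As $t\to\infty$, the polynomial $p\mapsto\det\gamma(t^{-2}(\alpha+p\alpha'))$, taken on the spinor module of $V$, converges to a non-zero multiple of $(q^+q^-)^2$. So it has a non-real root $p$ for large $t$. Define a basis of $L$ by $\omega_1+i\omega_2=\alpha+p\alpha'$. The $i$-eigenspace of $\gamma(z^1)^{-1}\gamma(z^2)$ is a spinor module of $V$, and $\gamma(z^1)^{-1}\gamma(T)$ acts on it as the singular operator $\gamma(\omega_1+i\omega_2)$.

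\emph{The case $m=3$.} The Grassmannian of three-dimensional subspaces of $V=\bR^5$ has dimension six. The isotropic subspaces of a form of rank four make up a set of dimension three in it. Those of a form of rank two make up a set of dimension four. The forms of rank two lie in a proper algebraic subset of the projective plane of $L$. So the subspaces which are isotropic for some non-zero form in $L$ make up a set of dimension at most five. Hence there is a three-dimensional $U$ such that the restriction $L\to\Lambda^2U^*$ is an isomorphism.

For $s\in[1,3]$, let $\omega_1,\omega_2,\omega_3\in L$ restrict to $sv^{23},v^{31},v^{12}$, where $(v^i)$ is a basis of $U^*$. As $t\to\infty$, the form $t^{-2}T$ converges in the orthonormal coframe to
\[
T_s=s\,z^1\wedge v^{23}+z^2\wedge v^{31}+z^3\wedge v^{12}.
\]
The three monomials act as commuting involutions, and their product is $\pm\gamma(z^{123})$. Let $E$ be the subspace on which this product is $1$. It is invariant under $\gamma(T)$ for all $s$ and $t$, since $\gamma(z^{123})$ commutes with $\gamma(T)$. The eigenvalues of $\gamma(T_s)$ on $E$ are $s+2$, $s-2$, $-s$, $-s$, each counted twice. So for large $t$, the Hermitian operator $\gamma(T)|_E$ has different signatures at $s=1$ and $s=3$. It is therefore singular for some $s$.

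\emph{The case $m=4$.} Choose the metric on $V=\bR^4$ so that $L+\Lambda^-=\Lambda^2V^*$. Let $\sigma_1,\sigma_2,\sigma_3$ be an orthonormal basis of $\Lambda^+$. Choose a basis $(\omega_a)$ of $L$ with self-dual parts $2\sigma_1,\sigma_2,\sigma_3,0$. On the spinors annihilated by $\Lambda^-$ we have
\[
\gamma(T)=2P_1+P_2+P_3,\qquad P_a:=\gamma(z^a\wedge\sigma_a).
\]
The $P_a$ commute, and their squares are the same positive scalar. Conjugation by $\gamma(z^a\wedge z^4)$ changes the sign of $P_a$ only. So all combinations of signs occur, and $\gamma(T)$ is singular.
\end{proof}

\section*{Appendix}

Table \ref{table} lists the unimodular Lie algebras of type (B) and dimension $n\geq7$. In the first six rows, the Lie bracket of the non-Abelian summand is given by $(de^1,de^2,\dots)$.

To obtain the list, let $\fa$, $\chi$ and $\fq$ be as in Section \ref{sec:obst}. Unimodularity means that $\tr\ad_\fq=-(n-3)\chi$. If $\chi=0$, then $\g$ is a central extension of $\so(3)$, $\mathfrak e(2)$ or $\h_3$. In the bases of the table, the second cohomology of these Lie algebras is $0$, $\spa{e^{23}}$ and $\spa{e^{13},e^{23}}$, respectively. The automorphisms of $\h_3$ act transitively on the lines in the last space. This gives the first six rows.

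If $\chi\neq0$, choose $x$ with $\chi(x)=1$. Then $\fq=\bR x\ltimes_A\bR^2$ with $\tr A=3-n$. Since $A$ is not diagonalisable over $\bR$, both of its eigenvalues have real part $(3-n)/2$. Let $\fm\subset\ker\chi$ be the $\ad x$-invariant plane belonging to these eigenvalues. As $3-n$ is not an eigenvalue of $\ad x$, we have $[\fm,\fm]=0$. So $\fm\op\fa$ is an Abelian ideal, which gives the last row.

\begin{table}[ht]
\caption{Unimodular Lie algebras of type (B) and dimension $n\geq7$}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline
$\g$ & Lie bracket & $\g/\fa$\\ \hline
$\so(3)\op\bR^{n-3}$ & $(e^{23},e^{31},e^{12})$ & $\so(3)$\\
$\mathfrak e(2)\op\bR^{n-3}$ & $(0,e^{13},-e^{12})$ & $\mathfrak e(2)$\\
$\mathfrak{osc}\op\bR^{n-4}$ & $(0,e^{13},-e^{12},e^{23})$ & $\mathfrak e(2)$\\
$\h_3\op\bR^{n-3}$ & $(0,0,e^{12})$ & $\h_3$\\
$\mathfrak n_4\op\bR^{n-4}$ & $(0,0,e^{12},e^{13})$ & $\h_3$\\
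$\mathfrak n_5\op\bR^{n-5}$ & $(0,0,e^{12},e^{13},e^{23})$ & $\h_3$\\
$\bR\ltimes_{A\op\mathrm{id}}(\bR^2\op\bR^{n-3})$ & $\tr A=3-n$, $A$ not diagonalisable over $\bR$ & $\bR\ltimes_A\bR^2$\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{ACFH}

\bibitem[ACFH]{ACFH} I.~Agricola, S.~Chiossi, T.~Friedrich, J.~H\"oll, \emph{Spinorial description of $\mathrm{SU}(3)$- and $\mathrm G_2$-manifolds}, J. Geom. Phys. \textbf{98} (2015), 535--555.

\bibitem[ACL]{ACL} D.~Arnal, M.~Cahen, J.~Ludwig, \emph{Lie groups whose coadjoint orbits are of dimension smaller or equal to two}, Lett. Math. Phys. \textbf{33} (1995), 183--186.

\bibitem[B\"a]{Ba} C.~B\"ar, \emph{Metrics with harmonic spinors}, Geom. Funct. Anal. \textbf{6} (1996), 899--942.

\bibitem[BMM]{BMM} G.~Bazzoni, L.~Mart\'in-Merch\'an, V.~Mu\~noz, \emph{Spin-harmonic structures and nilmanifolds}, arXiv:1904.01462.

\bibitem[CSS]{CSS} D.~Crowley, T.~Schick, W.~Steimle, \emph{Harmonic spinors and metrics of positive curvature via the Gromoll filtration and Toda brackets}, arXiv:1612.04660.

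\bibitem[Fe]{Fe} M.~Fern\'andez, \emph{A classification of Riemannian manifolds with structure group $\Spin(7)$}, Ann. Mat. Pura Appl. \textbf{143} (1986), 101--122.

\bibitem[GGO]{GGO} P.~M.~Gadea, J.~C.~Gonz\'alez-D\'avila, J.~A.~Oubi\~na, \emph{Cyclic metric Lie groups}, Monatsh. Math. \textbf{176} (2015), 219--239.

\bibitem[GR]{GR} A.~Gil-Garc\'ia, G.~Russo, \emph{Left-invariant harmonic spinors on three-dimensional Lie groups}, arXiv:2604.16681.

\bibitem[Hi]{Hi} N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem[Iv]{Iv} S.~Ivanov, \emph{Connections with torsion, parallel spinors and geometry of $\Spin(7)$ manifolds}, Math. Res. Lett. \textbf{11} (2004), 171--186.

\bibitem[LM]{LM} H.~B.~Lawson, M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem[MM]{MM} L.~Mart\'in-Merch\'an, \emph{Spinorial classification of $\Spin(7)$ structures}, arXiv:1803.08734.

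\bibitem[Mi]{Mi} J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\end{thebibliography}

\end{document}
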